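\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf On the non-uniqueness of the transport equation with mixed temporal and spatial integrability: a short proof by sliding rods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

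\begin{abstract}
We give a short proof of a theorem of Wu: on the torus $\T^d$, $d\ge2$, the transport equation with a divergence-free field $\bu\in L^{s'}_tL^{p'}_x\cap L^{\tilde s}_tW^{1,\tilde p}_x$ can have non-unique solutions $\rho\in L^s_tL^p_x$ whenever $s,p,\tilde p\in[1,\infty)$ and $\frac1p+\frac{\tilde s'}{s\tilde p}>1+\frac1{d-1}$. Our approximate solutions are exact except for finitely many jumps in time. Each jump is split into dipoles, and each dipole is produced by sliding one thin rod along its axis. The proof uses no fast oscillations, anti-divergence operators or correctors, and the endpoints $p=1$ and $s=1$ need no separate treatment.

\noindent{\bf Keywords:} Transport equation; non-uniqueness; Kantorovich--Rubinstein norm

\noindent{\bf MR Subject Classification:} 35A02; 35D30; 35Q49
\end{abstract}

\section{Introduction and main results}

We study the Cauchy problem for the transport equation
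\begin{equation}\label{eq-TE}
\partial_t\rho+\bu\cdot\nabla\rho=0,\qquad\operatorname{div}\bu=0,
\end{equation}
on $[0,T]\times\T^d$, where $\T^d=\R^d/\mathbb{Z}^d$. A density $\rho$ with $\rho,\rho\bu\in L^1_{t,x}$ is a weak solution with initial datum $\rho_0$ if
\begin{equation*}
\int_0^T\!\!\int_{\T^d}\rho\,(\partial_t\varphi+\bu\cdot\nabla\varphi)\dd x\dd t=-\int_{\T^d}\rho_0\,\varphi(0)\dd x
\end{equation*}
for all smooth $\varphi$ with $\varphi(T)=0$.

For $\bu\in L^1_tW^{1,\tilde p}_x$, DiPerna and Lions \cite{DL89} proved uniqueness in $L^\infty_tL^p_x$ when $\frac1p+\frac1{\tilde p}\le1$. The first divergence-free Sobolev counterexamples were found by Modena and Sz\'ekelyhidi \cite{MS18,MS19} by convex integration, and Modena and Sattig \cite{MS20} extended them to $\frac1p+\frac1{\tilde p}>1+\frac1d$. With a fixed point construction that builds on \cite{Kum24}, Bru\`e, Colombo and Kumar \cite{BCK26} reached the range $\frac1{\tilde p}+\frac{d-1}{dp}>1$. This range is optimal up to the endpoint, by \cite{BCD21} for nonnegative solutions and by the recent preprints \cite{CS26,Huy26} for signed ones.

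Densities that are unbounded in time behave differently. Cheskidov and Luo \cite{CL21,CL24} showed that concentration in time produces non-uniqueness far beyond these thresholds; see also \cite{WZ23}. Wu \cite[Theorem 1.1]{Wu23} then quantified the exchange between temporal and spatial integrability. The purpose of this paper is to give an elementary and self-contained proof of his theorem.

\begin{theorem}\label{thm-main}
Let $d\ge2$, $T>0$, $s,p,\tilde p\in[1,\infty)$ and $\tilde s\in[1,\infty]$, and suppose that
\begin{equation}\label{eq-assum}
\frac1p+\frac{\tilde s'}{s\tilde p}>1+\frac1{d-1}.
\end{equation}
Then, for some divergence-free
\begin{equation*}
\bu\in L^{s'}(0,T;L^{p'}(\T^d))\cap L^{\tilde s}(0,T;W^{1,\tilde p}(\T^d)),
\end{equation*}
equation \eqref{eq-TE} has a nonzero weak solution $\rho\in L^s(0,T;L^p(\T^d))$ with zero initial datum. In particular, solutions in this class are not unique.
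\end{theorem}

\begin{remark}
Condition \eqref{eq-assum} is understood to hold when $\tilde s=1$. In all cases it is equivalent to
\begin{equation}\label{eq-gamma}
\gamma:=\frac{d-1}{\tilde p}-\frac{s}{\tilde s'}\Big(1+\frac{d-1}{p'}\Big)>0,
\end{equation}
as one sees for $\tilde s>1$ by multiplying $\gamma$ by $\frac{\tilde s'}{s(d-1)}$. Wu also assumes $\tilde s<s'$. Our proof does not need this, although the additional cases already follow from \cite{MS20}.
\end{remark}

\begin{remark}
The constant in \eqref{eq-assum} cannot be lowered. If $p>1$, $\tilde s'=\frac{sd}{d-1}$ and $\frac1{\tilde p}+\frac{d-1}{dp}=1$, then the two sides of \eqref{eq-assum} are equal, and uniqueness holds by a theorem of Huysmans \cite[Theorem 1.1]{Huy26}.
\end{remark}

\begin{remark}
We also recover the approximation theorem \cite[Theorem 2.1]{Wu23}; see Theorem~\ref{thm-approx}. We do not treat the extension to transport-diffusion equations given in \cite{Wu23}.
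\end{remark}

\subsection{Ideas of the proof}

To our knowledge, the only earlier proof of Theorem~\ref{thm-main} in its whole range is the one in \cite{Wu23}. It is a convex integration scheme with four coupled parameters of oscillation and concentration, three correctors, and a defect field made of nine terms. Constructions of solutions in $L^\infty_tL^p_x$, such as \cite{BCK26}, cannot cover this range, since \eqref{eq-assum} allows $\frac1p+\frac1{\tilde p}\le1$. Our argument rests on two ideas.
\begin{itemize}
\item We let $\rho$ be transported exactly by a smooth field, except at finitely many times where it jumps. We measure the jumps in the Kantorovich--Rubinstein norm. Almost by definition of this norm, each jump is close to a finite sum of dipoles $m(\delta_b-\delta_a)$, which can be produced one after another.

\item To produce a dipole, place a rod of radius $r$ and constant positive density along the segment from $a$ to $b$, and a rod of the opposite density next to it. Slide the positive rod along its axis by a distance $h$, with $r\ll h\ll1$. The net effect is to move its end piece, of length $h$ and mass $m$, from $a$ to $b$. Creating and removing the pair of rods causes new jumps, but these are smaller than the dipole by a factor of order $r/h$.
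\end{itemize}

Several ingredients have precedents. Replacing each jump of a piecewise exact solution by a series of weaker jumps goes back to Shnirelman's construction for the Euler equations \cite{Shn97}. For transport, the closest construction is \cite{BCK26}, where the time gaps between rigid translations of cubes are filled recursively. Our rod is a finite piece of a concentrated Mikado tube \cite{DS17,MS18}, and running it for a very short time is the temporal intermittency of \cite{CL21,CL24}. Single non-periodic building blocks are used in \cite{CCK25}. The norm and its dipoles come from \cite{KR58,AE56}, and such norms were applied to uniqueness questions in \cite{CNSS17}. The form of Proposition~\ref{prop-main}, with its free parameter $\eta$, follows \cite{MS18,MS20,Wu23}. No result of these papers is used in the proof.

\subsection{Notations}
\begin{itemize}
\item $q'$ is the conjugate exponent of $q\in[1,\infty]$, and $1/\infty=0$. We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$. Mixed norms such as $\|\cdot\|_{L^s_tL^p_x}$ are taken over the time interval on which the function is defined.

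\item $\dist$ is the distance on $\T^d$, $\delta_a$ is the Dirac mass at $a$, and $X_\#\mu$ is the push-forward of a measure $\mu$ by a map $X$. A function $f\in L^1(\T^d)$ is identified with the measure $f\dd x$.

\item $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$ and the exponents.

\item Let $\bu$ be smooth and divergence-free. A bounded function $\rho$ is \emph{transported} by $\bu$ on an interval with left endpoint $t_0$ if $\rho(t)=\rho(t_0)\circ X_t^{-1}$ there, where $X_t$ is the flow of $\bu$ with $X_{t_0}=\mathrm{id}$. Since $X_t$ preserves volume, the mean and the $L^p$ norm of $\rho(t)$ are then constant. Moreover, for smooth $\varphi$, differentiating $\int\rho(t_0,x)\varphi(t,X_t(x))\dd x$ gives
\begin{equation}\label{eq-transported}
\frac{\mathrm d}{\mathrm dt}\int_{\T^d}\rho\varphi\dd x=\int_{\T^d}\rho\,(\partial_t\varphi+\bu\cdot\nabla\varphi)\dd x.
\end{equation}
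\end{itemize}

\paragraph{Overview of the paper.} Sec.~\ref{sec-main} reduces Theorem~\ref{thm-main} to Proposition~\ref{prop-main}. Sec.~\ref{sec-tools} contains the decomposition into dipoles and the sliding rod. Sec.~\ref{sec-proof} combines them to prove the proposition.

\section{Main Proposition and Proof of Theorem~\ref{thm-main}}\label{sec-main}

From now on the exponents satisfy the hypotheses of Theorem~\ref{thm-main}. We prove a stronger statement.

\begin{theorem}\label{thm-approx}
Let $\varepsilon_0>0$, and let $\tilde\rho\in C([0,T]\times\T^d)$ have spatial mean independent of $t$. There are a density $\rho$ and a divergence-free field $\bu$ with the following properties.
\begin{enumerate}[(i).]
\item $\bu\in L^{s'}_tL^{p'}_x\cap L^{\tilde s}_tW^{1,\tilde p}_x$, $\rho\in L^s_tL^p_x$ and $\|\rho-\tilde\rho\|_{L^s_tL^p_x}\le\varepsilon_0$.
\item $\rho$ is a weak solution of \eqref{eq-TE} with initial datum $\tilde\rho(0)$.
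\item $\rho$ has a representative in $C([0,T];\mathcal D'(\T^d))$, which agrees with $\tilde\rho$ at $t=0$ and $t=T$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof of Theorem~\ref{thm-main}.} Apply Theorem~\ref{thm-approx} with $\tilde\rho=t\sin(2\pi x_1)$ and $\varepsilon_0=\frac12\|\tilde\rho\|_{L^s_tL^p_x}$. The solution has zero initial datum by (ii) and is nonzero by (i). \qed

\medskip
We now set up the iteration. For a finite signed measure $\mu$ on $\T^d$ with $\mu(\T^d)=0$, the Kantorovich--Rubinstein norm is
\begin{equation}\label{eq-KR}
\|\mu\|_*:=\inf\Big\{\int\dist(a,b)\dd|\pi|(a,b)\ :\ \mu=\int(\delta_b-\delta_a)\dd\pi(a,b)\Big\},
\end{equation}
where $\pi$ ranges over finite signed measures on $\T^d\times\T^d$. It is finite because $\pi=\delta_0\otimes\mu$ is admissible. It is homogeneous and subadditive because the constraint is linear. Testing the constraint against $\phi\in C^1(\T^d)$ gives
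\begin{equation}\label{eq-test}
\Big|\int_{\T^d}\phi\dd\mu\Big|\le\|\nabla\phi\|_\infty\|\mu\|_*,
\end{equation}
so $\|\mu\|_*>0$ unless $\mu=0$.

Let $\bu\in C^\infty([0,T]\times\T^d;\R^d)$ be divergence-free, and let $\rho$ be bounded with spatial mean independent of $t$. We call $(\rho,\bu)$ a \emph{broken solution} if there are finitely many times $0<t_1<\dots<t_N<T$ such that
\begin{itemize}
\item $\rho$ is transported by $\bu$ on each of the intervals $[0,t_1),[t_1,t_2),\dots,[t_N,T]$;
\item $\bu(t,\cdot)=0$ for all $t$ in a neighbourhood of each $t_j$.
\end{itemize}
Thus $\rho$ does not depend on time just before $t_j$, nor just after it. The \emph{jumps} and the \emph{defect} of the broken solution are
\begin{equation*}
\mu_j:=\rho(t_j)-\rho(t_j-),\qquad J(\rho):=\sum_{j=1}^N\|\mu_j\|_*.
\end{equation*}
Integrating \eqref{eq-transported} over each interval and applying \eqref{eq-test} to each jump, we obtain for every $\varphi\in C^\infty([0,T]\times\T^d)$
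\begin{equation}\label{eq-almost}
\bigg|\int_0^T\!\!\int_{\T^d}\rho\,(\partial_t\varphi+\bu\cdot\nabla\varphi)\dd x\dd t-\Big[\int_{\T^d}\rho\varphi\dd x\Big]_{t=0}^{t=T}\bigg|\le J(\rho)\|\nabla\varphi\|_{L^\infty_{t,x}}.
\end{equation}
The main proposition makes the defect as small as we wish.

\begin{proposition}\label{prop-main}
There is a constant $M$, depending only on $d$ and the exponents, with the following property. For every broken solution $(\rho,\bu)$ and all $\eta,\varepsilon>0$, there is a broken solution $(\rho^1,\bu^1)$ such that $\rho^1=\rho$ at $t=0,T$ and
\begin{gather}
\|\rho^1-\rho\|_{L^s_tL^p_x}\le\eta,\qquad\|\bu^1-\bu\|_{L^{s'}_tL^{p'}_x}\le\frac{MJ(\rho)}{\eta},\qquad\|\bu^1-\bu\|_{L^{\tilde s}_tW^{1,\tilde p}_x}\le\varepsilon,\label{eq-prop-norms}\\
J(\rho^1)\le\varepsilon.\label{eq-prop-defect}
\end{gather}
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{thm-approx}.} By sampling $\tilde\rho$ at finitely many times, choose a right-continuous step function of time $\rho_1$ with $\rho_1=\tilde\rho(0)$ near $t=0$, $\rho_1=\tilde\rho(T)$ near $t=T$, and $\|\rho_1-\tilde\rho\|_{L^s_tL^p_x}\le\varepsilon_0/2$. Together with $\bu_1=0$, it is a broken solution. Given $(\rho_n,\bu_n)$, obtain $(\rho_{n+1},\bu_{n+1})$ from Proposition~\ref{prop-main} with $\eta=2^{-n-1}\varepsilon_0$ and $\varepsilon=4^{-n-1}$.

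Then $J(\rho_n)\le4^{-n}$ for $n\ge2$, so all three bounds in \eqref{eq-prop-norms} are summable in $n$. Hence $\rho_n\to\rho$ in $L^s_tL^p_x$ and $\bu_n\to\bu$ in $L^{s'}_tL^{p'}_x\cap L^{\tilde s}_tW^{1,\tilde p}_x$, the field $\bu$ is divergence-free, and (i) holds. By H\"older's inequality, $\rho_n\bu_n\to\rho\bu$ in $L^1_{t,x}$. Passing to the limit in \eqref{eq-almost} gives
\begin{equation*}
\int_0^T\!\!\int_{\T^d}\rho\,(\partial_t\varphi+\bu\cdot\nabla\varphi)\dd x\dd t=\Big[\int_{\T^d}\tilde\rho\varphi\dd x\Big]_{t=0}^{t=T}
\end{equation*}
for all smooth $\varphi$, which proves (ii). Taking $\varphi=\zeta(t)\phi(x)$ shows that $\rho(t)=\tilde\rho(0)-\operatorname{div}\int_0^t\rho\bu$ for a.e.\ $t$. The right-hand side is continuous in $\mathcal D'(\T^d)$, and the choice $\zeta=1$ shows that it equals $\tilde\rho(T)$ at $t=T$. This proves (iii). \qed

\section{Technical tools}\label{sec-tools}

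\subsection{Decomposition into dipoles}

Let $\sigma$ be a finite signed measure on $\T^d$, and let $X$ be a Borel map that moves $|\sigma|$-almost every point by at most $h$. Taking $\pi=(\mathrm{id},X)_\#\sigma$ in \eqref{eq-KR} gives
\begin{equation}\label{eq-move}
\|X_\#\sigma-\sigma\|_*\le h\,|\sigma|(\T^d).
\end{equation}
A \emph{dipole} is a measure $\nu=m(\delta_b-\delta_a)$ with $m>0$ and $0<\dist(a,b)\le\frac1{10}$. Its \emph{moment} is $c(\nu):=m\dist(a,b)$.

\begin{lemma}\label{lem-dipoles}
Let $\mu\ne0$ be a finite signed measure with $\mu(\T^d)=0$, and let $\varepsilon>0$. There are finitely many dipoles $\nu_i$ such that
\begin{equation*}
\Big\|\mu-\sum\nolimits_i\nu_i\Big\|_*\le\varepsilon,\qquad\sum\nolimits_ic(\nu_i)\le2\|\mu\|_*.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $\pi$ in \eqref{eq-KR} with $\int\dist(a,b)\dd|\pi|<2\|\mu\|_*$. Let $G\colon\T^d\to\T^d$ round each point to a finite grid, moving it by at most $h$. If $h$ is small, then $\|G_\#\mu-\mu\|_*\le\varepsilon$ by \eqref{eq-move}, and $\int\dist(G(a),G(b))\dd|\pi|\le2\|\mu\|_*$. Therefore
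\begin{equation*}
G_\#\mu=\int(\delta_{G(b)}-\delta_{G(a)})\dd\pi(a,b)
\end{equation*}
is a finite sum $\sum_im_i(\delta_{b_i}-\delta_{a_i})$ with $\sum_i|m_i|\dist(a_i,b_i)\le2\|\mu\|_*$. Drop the zero terms, and exchange $a_i$ and $b_i$ where $m_i<0$. Finally, cut a shortest segment from $a_i$ to $b_i$ into pieces of length at most $\frac1{10}$. This writes each term as a sum of dipoles without changing the total moment.
\end{proof}

\subsection{Building blocks}

The next lemma adds one dipole to a given density, up to two small jumps. It is the only place where \eqref{eq-assum} is used.

\begin{lemma}\label{lem-rod}
Let $f\in L^\infty(\T^d)$, let $\nu$ be a dipole, and let $\eta,\varepsilon>0$. There are a time $\tau\in(0,\varepsilon]$, a divergence-free field $\bw\in C_c^\infty((0,\tau)\times\T^d;\R^d)$, and a bounded density $\varrho$ with the same mean as $f$ and transported by $\bw$ on $[0,\tau]$, such that
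\begin{gather}
\|\varrho(0)-f\|_*+\|\varrho(\tau)-f-\nu\|_*\le\varepsilon,\label{eq-rod-ends}\\
\|\varrho\|_{L^s_tL^p_x}\le\eta,\qquad\|\bw\|_{L^{s'}_tL^{p'}_x}\le\frac{M_0\,c(\nu)}{\eta},\qquad\|\bw\|_{L^{\tilde s}_tW^{1,\tilde p}_x}\le\varepsilon.\label{eq-rod-norms}
\end{gather}
The constant $M_0$ depends only on $d$ and the exponents.
\end{lemma}

\begin{proof}
Write $\nu=m(\delta_b-\delta_a)$ and $\ell=\dist(a,b)$. On the ball of radius $\frac12$ about $a$, choose Euclidean coordinates $x=(x_1,\bar x)\in\R\times\R^{d-1}$ with $a=0$ and $b=\ell\be_1$. The construction has one parameter $r>0$, which will tend to zero. Put
\begin{equation*}
h:=r|\log r|,
\end{equation*}
and take $r$ so small that $r\le h\le\ell$. Since $\ell\le\frac1{10}$, all sets below lie in the coordinate ball. Let $B_r\subset\R^{d-1}$ be the open ball of radius $r$ about $0$, and let $S=|B_1|r^{d-1}$ be its measure.

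\smallskip
\noindent\emph{Step 1: the rods and the field.} Define the rod $P$, the density $\theta$ of the pair of rods, and the time $\tau$ by
\begin{equation}\label{eq-theta}
P:=(0,\ell)\times B_r,\qquad\theta:=\frac{m}{hS}\big(\one_P-\one_{P+3r\be_2}\big),\qquad\tau^{1/s}\|\theta\|_p=\frac\eta2.
\end{equation}
Fix $\psi\in C_c^\infty((-3,3)\times B_2)$ with $\psi(y)=y_2$ on $(-2,2)\times B_1$, and set
\begin{equation*}
H(x):=r\,\psi\Big(\frac{x_1}\ell,\frac{\bar x}r\Big),\qquad\bW:=(\partial_2H)\,\be_1-(\partial_1H)\,\be_2.
\end{equation*}
The field $\bW$ is smooth and divergence-free. It equals $\be_1$ on $(-2\ell,2\ell)\times B_r$ and vanishes outside $(-3\ell,3\ell)\times B_{2r}$, in particular on $P+3r\be_2$. Since $r\le\ell$,
\begin{equation}\label{eq-W}
|\bW|\lesssim1,\qquad|\nabla\bW|\lesssim r^{-1},\qquad|\operatorname{supp}\bW|\lesssim\ell S.
\end{equation}
Fix $g\in C_c^\infty(0,1)$ with $g\ge0$ and $\int g=1$, and define
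\begin{equation*}
\bw(t,x):=\frac h\tau\,g\Big(\frac t\tau\Big)\bW(x),\qquad\varrho(t):=(f+\theta)\circ X_t^{-1},
\end{equation*}
where $X_t$ is the flow of $\bw$ with $X_0=\mathrm{id}$. As $\theta$ has mean zero, $\varrho$ has the same mean as $f$.

\smallskip
\noindent\emph{Step 2: the endpoints.} The map $X_\tau$ translates $P$ by $h\be_1$, fixes every point of $P+3r\be_2$, and moves no point by more than $h\|\bW\|_\infty$. The first two properties give, almost everywhere,
\begin{equation*}
\theta\circ X_\tau^{-1}=\theta+\nu_r,\qquad\nu_r:=\frac m{hS}\big(\one_{(\ell,\ell+h)\times B_r}-\one_{(0,h)\times B_r}\big).
\end{equation*}
Consequently
\begin{equation*}
\varrho(0)-f=\theta,\qquad\varrho(\tau)-f-\nu=\theta+(\nu_r-\nu)+(f\circ X_\tau^{-1}-f).
\end{equation*}
The two rods have mass $m\ell/h$ each and differ by a translation of length $3r$. The two pieces of $\nu_r$ have mass $m$ each and lie within distance $2h$ of $b$ and of $a$, respectively. Thus \eqref{eq-move} gives
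\begin{equation*}
\|\theta\|_*\le\frac{3m\ell}{|\log r|},\qquad\|\nu_r-\nu\|_*\le4mh,\qquad\|f\circ X_\tau^{-1}-f\|_*\lesssim h\|f\|_1.
\end{equation*}
All three bounds tend to zero with $r$, so \eqref{eq-rod-ends} holds for small $r$.

\smallskip
\noindent\emph{Step 3: the norms.} Since $\|\theta\|_p=\frac m{hS}(2\ell S)^{1/p}$, the definition of $\tau$ reads
\begin{equation}\label{eq-tau}
\tau^{1/s}=\frac{\eta\,h\,(\ell S)^{1/p'}}{2^{1+1/p}\,m\ell}.
\end{equation}
In particular $\tau\to0$ as $r\to0$. For small $r$ we therefore have $\tau\le\varepsilon$ and, by \eqref{eq-theta},
\begin{equation*}
\|\varrho\|_{L^s_tL^p_x}=\tau^{1/s}\|f+\theta\|_p\le\tau^{1/s}\|f\|_p+\frac\eta2\le\eta.
\end{equation*}
Next, \eqref{eq-W} and \eqref{eq-tau} give
\begin{equation*}
\|\bw\|_{L^{s'}_tL^{p'}_x}\lesssim\tau^{-1/s}h\,(\ell S)^{1/p'}\le\frac{4m\ell}\eta=\frac{4c(\nu)}\eta.
\end{equation*}
Finally, \eqref{eq-tau} and $h\ge r$ imply $\tau\ge C_1r^{s(1+(d-1)/p')}$. Hence, by \eqref{eq-W},
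\begin{equation*}
\|\bw\|_{L^{\tilde s}_tW^{1,\tilde p}_x}\lesssim\tau^{-1/\tilde s'}\,\frac hr\,(\ell S)^{1/\tilde p}\le C_2\,|\log r|\,r^{\gamma},
\end{equation*}
where $C_1,C_2>0$ do not depend on $r$ and $\gamma$ is the exponent in \eqref{eq-gamma}. Since $\gamma>0$, this tends to zero with $r$, and \eqref{eq-rod-norms} follows.
\end{proof}

\section{Proof of Proposition~\ref{prop-main}}\label{sec-proof}

\subsection{Construction of the new broken solution}

Write $J=J(\rho)$. If $J=0$, take $(\rho^1,\bu^1)=(\rho,\bu)$. Otherwise, discard the times $t_j$ at which $\mu_j=0$. For each $j=1,\dots,N$, Lemma~\ref{lem-dipoles} gives dipoles $\nu_{ji}$, $1\le i\le n_j$, such that
\begin{equation}\label{eq-decomp}
\sum\nolimits_j\Big\|\mu_j-\sum\nolimits_i\nu_{ji}\Big\|_*\le\frac\varepsilon2,\qquad\sum\nolimits_{j,i}\omega_{ji}\le1,\quad\text{where }\omega_{ji}:=\frac{c(\nu_{ji})}{2J}.
\end{equation}
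Let $n=\sum_jn_j$. Choose $\varepsilon_1>0$ so small that the intervals $[t_j,t_j+n\varepsilon_1]$ are disjoint and contained in $(0,T)$, that $\bu$ vanishes in a neighbourhood of each of them, and that
\begin{equation}\label{eq-eps1}
n\varepsilon_1\le\frac\varepsilon2,\qquad(n\varepsilon_1)^{1/s}\|\rho\|_{L^\infty_{t,x}}\le\frac\eta2.
\end{equation}
Note that $\rho(t)=\rho(t_j)$ for $t\in[t_j,t_j+n\varepsilon_1]$.

Fix $j$ and put $f_{j0}:=\rho(t_j-)$. For $i=1,\dots,n_j$ in turn, apply Lemma~\ref{lem-rod} with
\begin{equation*}
\big(f_{j,i-1},\ \nu_{ji},\ \tfrac\eta2\,\omega_{ji}^{1/s},\ \varepsilon_1\big)\quad\text{in place of}\quad(f,\nu,\eta,\varepsilon).
\end{equation*}
Call the result $(\tau_{ji},\bw_{ji},\varrho_{ji})$, and put $f_{ji}:=\varrho_{ji}(\tau_{ji})\in L^\infty(\T^d)$.

Starting at $t_j$, lay out consecutive intervals $I_{j1},\dots,I_{jn_j}$ of lengths $\tau_{j1},\dots,\tau_{jn_j}$, closed on the left and open on the right. They are contained in $[t_j,t_j+n\varepsilon_1]$. On $I_{ji}$, let $(\rho^1,\bu^1)$ be the time translate of $(\varrho_{ji},\bw_{ji})$. Outside $E:=\bigcup_{j,i}I_{ji}$, let $(\rho^1,\bu^1)=(\rho,\bu)$.

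The field $\bu^1$ is smooth and divergence-free, and it vanishes near the times $t_j$ and near the endpoints of the intervals $I_{ji}$. Between these times it transports $\rho^1$. The density $\rho^1$ is bounded, has the same mean as $\rho$, and equals $\rho$ at $t=0,T$. Thus $(\rho^1,\bu^1)$ is a broken solution.

\subsection{Estimates on the perturbations}

The intervals $I_{ji}$ are disjoint and $|E|\le n\varepsilon_1$. By \eqref{eq-rod-norms}, \eqref{eq-decomp} and \eqref{eq-eps1},
\begin{equation*}
\|\rho^1-\rho\|_{L^s_tL^p_x}\le\|\rho^1\|_{L^s(E;L^p)}+\|\rho\|_{L^s(E;L^p)}\le\frac\eta2\Big(\sum\nolimits_{j,i}\omega_{ji}\Big)^{1/s}+\frac\eta2\le\eta.
\end{equation*}
Since $\bu=0$ on $E$, the difference $\bu^1-\bu$ is the sum of the translated fields $\bw_{ji}$. Its norm in $L^{\tilde s}_tW^{1,\tilde p}_x$ is therefore at most $n\varepsilon_1\le\varepsilon$. Moreover, by \eqref{eq-rod-norms},
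\begin{equation*}
\|\bw_{ji}\|_{L^{s'}_tL^{p'}_x}\le\frac{M_0\cdot2J\omega_{ji}}{\frac\eta2\,\omega_{ji}^{1/s}}=\frac{4M_0J}\eta\,\omega_{ji}^{1/s'}.
\end{equation*}
The translated fields have disjoint supports in time, so we may sum the $s'$-th powers, or take the maximum if $s'=\infty$. This gives $\|\bu^1-\bu\|_{L^{s'}_tL^{p'}_x}\le4M_0J/\eta$ and proves \eqref{eq-prop-norms} with $M=4M_0$.

\subsection{Estimate on the new defect}

The jump $\mu_j$ has been replaced by the jumps $\varrho_{ji}(0)-f_{j,i-1}$ at the left endpoints of the intervals $I_{ji}$, followed by one last jump back to $\rho$. Since $\rho(t_j)=f_{j0}+\mu_j$, this last jump is
\begin{equation*}
\rho(t_j)-f_{jn_j}=\Big(\mu_j-\sum\nolimits_i\nu_{ji}\Big)-\sum\nolimits_i\big(f_{ji}-f_{j,i-1}-\nu_{ji}\big).
\end{equation*}
There are no other jumps. By \eqref{eq-decomp}, \eqref{eq-rod-ends} and \eqref{eq-eps1},
\begin{align*}
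J(\rho^1)&\le\sum\nolimits_j\Big\|\mu_j-\sum\nolimits_i\nu_{ji}\Big\|_*+\sum\nolimits_{j,i}\Big(\|\varrho_{ji}(0)-f_{j,i-1}\|_*+\|f_{ji}-f_{j,i-1}-\nu_{ji}\|_*\Big)\\
&\le\frac\varepsilon2+n\varepsilon_1\le\varepsilon.
\end{align*}
This is \eqref{eq-prop-defect}, and Proposition~\ref{prop-main} is proved. \qed

\end{document}
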